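\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\title{Kodaira fibrations of genus seven over curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryan and Donagi found a non-isotrivial family of smooth curves over a
complete curve of genus 2. Its fibers have genus 25 and its total space has
signature 16. We give a family over a curve of genus 2 whose fibers have genus
7. The total space has signature 4 and Euler characteristic 24. The base genus
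and the signature are both minimal, and the fiber genus is within 2 of the
minimum. We also prove that a surface of non-zero signature with two smooth
fibrations has Euler characteristic at least 24.
\end{abstract}

\section{Introduction}

A \emph{smooth fibration} is a holomorphic submersion, with connected fibers,
from a compact complex surface $X$ to a curve. We write $b$ and $f$ for the
genera of the base and the fiber, so that the Euler characteristic is
$e(X)=4(b-1)(f-1)$. A smooth fibration that is not isotrivial is a
\emph{Kodaira fibration}. These are exactly the smooth fibrations whose
signature $\sigma(X)$ is non-zero. They have $b\geq2$ and $f\geq 3$, and their
signature is a positive multiple of 4 (see \cite{CR,LLR}). Mess asked for the
least base genus of a surface bundle of non-zero signature
\cite[Problem 2.18]{Kirby}, and Bryan and Donagi \cite{BD} answered with a
Kodaira fibration having $b=2$. We study the question that comes next.

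\begin{problem}\label{prob}
How small can the fiber genus of a Kodaira fibration over a curve of genus 2 be?
\end{problem}

Kodaira fibrations first appeared in the work of Kodaira \cite{Kodaira},
Atiyah \cite{Atiyah} and Hirzebruch \cite{Hirzebruch}, as branched covers of
products of curves. The main theorem of \cite{BD} refines this method. For
$g,n\geq2$ it provides a surface $X_{g,n}$ with two smooth fibrations. The
smallest of these, $X_{2,2}$, has $(b,f,\sigma)=(2,25,16)$ and Euler
characteristic 96. Lee, L\"onne and Rollenske \cite{LLR} found further examples
of signature 16 and left open whether a smaller signature occurs. Causin and
Polizzi \cite{CP} constructed surfaces with two smooth fibrations over curves of
genus 2, with $(f,\sigma)=(325,144)$, and Polizzi and Sabatino \cite{PS} lowered
these numbers to $(41,16)$. For smooth surface bundles, where no complex
structure is required, Baykur and Korkmaz \cite{BK} reached base genus 2 for all
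$f\geq15$. As far as we know, 25 has remained the best bound in the literature
for Problem~\ref{prob}. Our main result lowers it to 7.

\begin{thm}\label{thm:main}
Let $B$ be any of the genus 2 curves $v^2=x^5+ax^3+x$ with $a\neq\pm2$. For every
integer $m\geq1$ there is a connected projective surface $X_m$ of signature $4m$
with a smooth fibration $X_m\to B$ whose base and fiber genera are
\[
(b_1,f_1)=(2,\,6m+1).
\]
If $m$ is even, then $X_m$ has a second smooth fibration, with
$(b_2,f_2)=(\tfrac m2+1,\,13)$.
\end{thm}

The signature and first fibration of $X_{2,2}$ are matched numerically at
$m=4$. The case $m=1$ is four times smaller:

\begin{cor}\label{cor:seven}
There is a Kodaira fibration with base genus 2, fiber genus 7, signature 4 and
Euler characteristic 24.
\end{cor}

Unramified base change then gives Kodaira fibrations of fiber genus 7 with
every base genus $b\geq 2$.

Liu \cite{Liu} proved that every Kodaira fibration satisfies $K_X^2<3e(X)$, or
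equivalently
\begin{equation}\label{eq:liu}
3\sigma(X)<e(X).
\end{equation}
Since $\sigma(X)\geq4$, this gives $e(X)\geq16$. Thus the answer to
Problem~\ref{prob} is 5, 6 or 7, and the least Euler characteristic of any
Kodaira fibration is 16, 20 or 24. We do not decide between these values in
general. We do exclude the two smaller ones for the class of surfaces studied in
\cite{BD,CR,LLR,CP,PS}:

\begin{thm}\label{thm:bound}
Let $X$ be a surface of non-zero signature with two smooth fibrations whose
fibers are different. Then $e(X)\geq24$. In particular, if one of the two
fibrations has base genus 2, then its fiber genus is at least 7.
\end{thm}

The surface $X_1$ also has a second fibration, over an elliptic curve, but two
of its fibers are smooth curves of multiplicity 2. We do not know whether the
value 24 is attained with both fibrations smooth. The surfaces $X_m$ have
$K^2/e=5/2$, so they do not improve the known asymptotic ratios of signature to
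Euler characteristic \cite{BD,CR}.

Our branch curve is an unramified pullback of the one that Bryan and Donagi use
for $X_{2,2}$, which rests on an idea of Gonz\'alez-D\'\i ez and Harvey
\cite{GH}. As in \cite{BD}, we parametrize double covers by a curve of square
roots of the branch divisor, and the monodromy of this curve is an instance of a
computation in \cite{LLR}. A remark in \cite{LLR} suggests dividing by a free
group action to lower the signature. What is new here is a component of the
curve of square roots that has genus only 5 and carries a free action of
$(\Z/2)^2$ compatible with the family. The group also acts on the fibers, so
$X_1$ is built as a double cover of a twisted product of curves.

\section{The main construction}\label{sec:construction}

We will obtain $X_1$ as a double cover of a surface $Y=(T\times C)/Q$. Here $C$
has genus 3, $T$ has genus 5, and $Q\cong(\Z/2)^2$ acts freely on $T$ with
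quotient $B$. The other $X_m$ will be unramified covers of $X_1$.

\paragraph{The curve $C$.}
Put $\lambda=(2a+12)/(2-a)$, so that $\lambda\neq\pm2$. Let $C$ be the smooth
projective model of
\[
y^2=z^8-\lambda z^4+1 .
\]
Its two points over $z=\infty$ are distinguished by $y/z^4=\pm1$. We use the
involutions
\begin{align*}
\iota(z,y)&=(z,-y), & \alpha(z,y)&=(1/z,\,-y/z^4),\\
\zeta(z,y)&=(-z,y), & \beta(z,y)&=(i/z,\,y/z^4).
\end{align*}
Both $\iota$ and $\zeta$ commute with all four, and $\beta\alpha(z,y)=(iz,-y)$.
Since $y\neq0$ when $z^4=\pm1$, none of $\alpha$, $\beta$, $\beta\alpha$ has a
fixed point. Hence for every $p\in C$ the divisor
\[
D_p=p+\alpha p+\beta p+\beta\alpha p
\]
consists of four distinct points. It satisfies
\begin{equation}\label{eq:sym}
D_{\alpha p}=D_p=\beta D_p,\qquad D_{\iota p}=\iota D_p,\qquad
D_{\zeta p}=\zeta D_p .
\end{equation}

We write $\Pic(C)$ additively and let automorphisms act on it by push-forward.
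Let $J=\Pic^0(C)$ and let $h$ be the hyperelliptic class. Fix a root $u$ of
$z^8-\lambda z^4+1$ and label the Weierstrass points $w_k$, for $k\in\Z/8$, by
$z(w_{2j})=i^{-j}u$ and $z(w_{2j+1})=i^{-j}/u$. Then
\[
\alpha w_k=w_{1-k},\qquad \beta w_k=w_{-1-k},\qquad \zeta w_k=w_{k+4}.
\]
A subset $\Sigma\subset\Z/8$ of even size defines the class
$[\Sigma]=\sum_{k\in\Sigma}w_k-\frac12|\Sigma|h$. This identifies $J[2]$ with the
group of even subsets under symmetric difference, taken modulo complements. We
need three of these classes:
\[
\epsilon=[0,4],\qquad \xi=[0,1,6,7],\qquad \nu=[0,3,4,7].
\]
Directly from the labels,
\begin{equation}\label{eq:classes}
\zeta\epsilon=\epsilon,\qquad \zeta\xi=\xi,\qquad \beta\epsilon=\epsilon+\nu,
\end{equation}
and
\begin{equation}\label{eq:Dw}
D_{w_k}-2h=[k,\,1-k,\,-1-k,\,k-2]=
\begin{cases}
\xi & \text{if } k\equiv0,1 \pmod 4,\\
\xi+\nu & \text{if } k\equiv2,3 \pmod 4.
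\end{cases}
\end{equation}

\paragraph{The curve $T$.}
The square roots of the divisors $D_p$ form an unramified cover of $C$ of
degree 64,
\[
\cT=\{(p,L)\in C\times\Pic^2(C):\ 2L=D_p\}.
\]
Let $p_0=(0,1)$. The divisor $D_{p_0}$ consists of the four points over
$z=0,\infty$, so its class is $2h$. Put $L_0=h+\epsilon$, and let $T$ be the
connected component of $\cT$ containing $(p_0,L_0)$.

To describe $T$, let $\phi$ be the endomorphism $(1+\beta)(1+\alpha)$ of $J$, so
that $\phi(p-q)=D_p-D_q$. The curve $\{(p,\delta)\in C\times J: 2\delta=p-p_0\}$
is a connected unramified cover of $C$, because $\pi_1(C)\to\pi_1(J)$ is onto. It
maps to $\cT$ over $C$ by $(p,\delta)\mapsto(p,L_0+\phi(\delta))$, and therefore
\begin{equation}\label{eq:T}
T=\{(p,\,L_0+\phi(\delta)):\ 2\delta=p-p_0\}.
\end{equation}
The differences $w_k-w_l$ generate $J[2]$, so \eqref{eq:Dw} gives
$\phi(J[2])=\{0,\nu\}$. Thus $T\to C$ is an unramified double cover whose deck
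transformation adds $\nu$ to $L$. In particular $T$ has genus 5.

\paragraph{The group action.}
By \eqref{eq:sym}, the formulas
\begin{align*}
g_1(p,L;c)&=(\iota\alpha p,\ \iota L;\ \iota c),\\
g_2(p,L;c)&=(\zeta p,\ \zeta L;\ \zeta c),\\
g_3(p,L;c)&=(p,\ \beta L;\ \beta c)
\end{align*}
define commuting involutions of $\cT\times C$. They generate a group
$G\cong(\Z/2)^3$ acting on each of the two factors. We check that $G$ preserves
$T$.

If $z(p)=\pm1$, then $\alpha p=\iota p$, so $D_p$ has class $2h$. Each of its
square roots lies in $h+J[2]$ and is fixed by $\iota$. Hence $g_1$ fixes every
point of $\cT$ over such a $p$, and so it preserves every component. By
\eqref{eq:classes}, $g_2$ fixes $(p_0,L_0)$ and $g_3$ sends it to
$(p_0,L_0+\nu)$. So both preserve $T$, and $g_3$ is the deck transformation of
$T\to C$.

It follows that $G$ acts faithfully on $T$ and that
$T/G=C/\langle\iota\alpha,\zeta\rangle$. The involutions $\iota\alpha$, $\zeta$
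and $\iota\alpha\zeta$ of $C$ each fix four points, lying over $z=\pm1$, over
$z=0,\infty$ and over $z=\pm i$ respectively. By Riemann--Hurwitz,
$T/G\cong\PP^1$, and $T\to T/G$ has six branch points, two of each kind. We claim
that the stabilizers are generated by
\begin{equation}\label{eq:inertia}
g_1 \ \text{ over } z=\pm1,\qquad
g_2 \ \text{ over } z=0,\infty,\qquad
g_1g_2g_3 \ \text{ over } z=\pm i .
\end{equation}
The first case was shown above. The two branch points of the second kind are
the images of $p_0$ and $\iota p_0$. We know that $g_2$ fixes $(p_0,L_0)$. Since
$\iota p_0-p_0=2(w_0-p_0)$, equations \eqref{eq:T} and \eqref{eq:Dw} show that
$(\iota p_0,L_0+\xi)$ lies on $T$, and $g_2$ fixes this point by
\eqref{eq:classes}. At each of the last two branch points the generator is
either $g_1g_2$ or $g_1g_2g_3$. The six local monodromies have product 1, so
these last two are equal. The six also generate $G$, because $T$ is connected and
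$T/G$ is simply connected. So the last two equal $g_1g_2g_3$, which proves
\eqref{eq:inertia}.

The subgroup
\[
Q=\{1,\ g_1g_2,\ g_1g_3,\ g_2g_3\}
\]
contains none of the elements in \eqref{eq:inertia}. It therefore acts freely on
$T$, and $T/Q$ is the double cover of $T/G$ branched at all six points.

To identify this curve, put $s=z^2+z^{-2}$ and $\eta=y/z^2$. These generate the
function field of $C/\langle\iota\alpha,\zeta\rangle$ and satisfy
$s^2-\eta^2=\lambda+2$. So $x=s+\eta$ is a coordinate on $T/G$, with
$2s=x+(\lambda+2)/x$. The branch points are $x=0,\infty$ and the solutions of
$s=\pm2$. Hence $T/Q$ is the curve
\[
v^2=x\bigl(x^4+(2\lambda-12)x^2+(\lambda+2)^2\bigr).
\]
Since $(2\lambda-12)/(\lambda+2)=a$, rescaling $x$ by $\sqrt{\lambda+2}$ identifies
$T/Q$ with $B$.

\paragraph{The branch curve.}
Let $Y=(T\times C)/Q$. The projection $\pi\colon Y\to B$ is a smooth fibration
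with all fibers isomorphic to $C$, and $\sigma(Y)=0$ because $T\times C$ is an
unramified cover of $Y$. The curve
\[
\widetilde D=\{(p,L;c)\in T\times C:\ c\in D_p\}
\]
is $G$-invariant. It is the disjoint union of the graphs of four unramified maps
$T\to C$, each of which has self-intersection $e(T)=-8$. So its image $D\subset Y$
is a smooth curve, unramified of degree 4 over $B$, with
\[
D^2=\tfrac14\widetilde D^2=-8 .
\]

We must show that $\cO(D)$ has a square root. The $G$-equivariant map
$T\to\Pic^2(C)$ given by $(p,L)\mapsto L$ descends to a section of the relative
Picard scheme $\Pic^2_{Y/B}=(T\times\Pic^2(C))/Q$. The obstruction to representing
such a section by a line bundle lies in the Brauer group of $B$
\cite[\S8.1]{BLR}, which vanishes by Tsen's theorem. We obtain a line bundle
$\cL$ on $Y$ whose square agrees with $\cO(D)$ on every fiber. Thus
\begin{equation}\label{eq:N}
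\cL^{\otimes2}\otimes\cO(-D)\cong\pi^*N
\end{equation}
for a line bundle $N$ on $B$. It remains to prove that $\deg N$ is even.

The group $G/Q$ gives an involution $j$ of $Y$. It preserves $D$ and covers the
hyperelliptic involution of $B$, which we also call $j$. By equivariance,
$j^*\cL\cong\cL\otimes\pi^*M$ for some $M\in\Pic(B)$. Applying $j$ twice shows that
$M\otimes j^*M$ is trivial, so $\deg M=0$. Write $M=M_1^{\otimes2}$. As
$j^*M_1\cong M_1^{-1}$, the bundle $\cL\otimes\pi^*M_1$ is $j$-invariant. We replace
$\cL$ by it, which does not change $\deg N$, and we choose a lift of $j$ to an
involution of $\cL$. Together with the natural action on the ideal sheaf
$\cO(-D)$, this gives an action of $j$ on $N$ through \eqref{eq:N}.

Now $j$ acts by a sign on the fiber of $N$ at each of the six Weierstrass points
of $B$. This sign can be computed at any fixed point of $j$ in $Y$ lying over
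the given point. There $j$ acts trivially on the fiber of $\cL^{\otimes2}$, so only
$\cO(-D)$ contributes. We go through the three cases of \eqref{eq:inertia}.
\begin{itemize}
\item Over $z(p)=\pm1$, the stabilizer acts on $C$ by $\iota$. It fixes the
Weierstrass points of $C$. These are not in $D_p$, which lies over $z^4=1$. The
sign is $+1$.
\item Over $z(p)=\pm i$, the stabilizer acts on $C$ by
$\iota\zeta\beta(z,y)=(-i/z,-y/z^4)$. It fixes the points with $z^2=-i$. These are
not in $D_p$, which again lies over $z^4=1$. The sign is $+1$.
\item Over $z(p)=0,\infty$, the stabilizer acts on $C$ by $\zeta$, which fixes the
point $p$ of $D_p$. At the corresponding point of $D$, the involution $j$ acts as
$-1$ on the tangent space of $Y$, hence on the conormal line of $D$. The sign is
$-1$.
\end{itemize}
So the sign is $-1$ at exactly two points of $B$. Take a non-zero $j$-invariant
rational section of $N$. Its divisor is $j$-invariant, and its multiplicity at a
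Weierstrass point is odd exactly when the sign there is $-1$. Hence $\deg N$ is
even. Writing $N=N_1^{\otimes2}$, we get the square root $\cL\otimes\pi^*N_1^{-1}$
of $\cO(D)$.

Let $X_1\to Y$ be the resulting double cover branched along $D$. Since $D$ is
unramified over $B$, the map $X_1\to B$ is a smooth fibration. Its fibers are
double covers of $C$ branched at four points, so they have genus 7. The signature
formula for branched double covers \cite{Hirzebruch} gives
\[
\sigma(X_1)=2\sigma(Y)-\tfrac12D^2=4 .
\]
This proves Theorem~\ref{thm:main} for $m=1$, and with it
Corollary~\ref{cor:seven}.

\paragraph{The surfaces $X_m$.}
The group $Q$ acts on $C$ as $\{1,\iota\zeta,\iota\beta,\zeta\beta\}$. Here
$\iota\zeta$ and $\zeta\beta$ have no fixed points and $\iota\beta$ has four. So the
orbifold $\cE=[C/Q]$ is an elliptic curve with two cone points of order 2, and
there is a natural map $X_1\to\cE$. Its pullback along $C\to\cE$ is the projection
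to $C$ of a double cover of $T\times C$ branched along $\widetilde D$. As
$\widetilde D$ is unramified of degree 8 over $C$, this pullback is a smooth
fibration of fiber genus 13.

Let $H\cong\Z^2\oplus\Z/2$ be the abelianized orbifold fundamental group of $\cE$.
Its torsion is generated by the common class $\mu$ of the loops around the two
cone points. The image of $\pi_1(C)$ in $H$ is the kernel of the surjection
$H\to Q$, and $\mu$ is not in this kernel. So the kernel projects onto a subgroup
of index 2 in $H/\langle\mu\rangle\cong\Z^2$, and such a subgroup contains a
primitive vector. We can therefore write
$H=\Z\gamma_1\oplus\Z\gamma_2\oplus\langle\mu\rangle$ with $\gamma_1$ in the image of
$\pi_1(C)$. Define $\theta\colon H\to\Z/m$ by
\[
\theta(\gamma_1)=1,\qquad\theta(\gamma_2)=0,\qquad
\theta(\mu)=\begin{cases}m/2&\text{if $m$ is even},\\ 0&\text{if $m$ is odd}.\end{cases}
\]
Let $\cE_m\to\cE$ be the corresponding orbifold cover, and let $X_m\to X_1$ be its
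pullback. This is an unramified cover of degree $m$, so $\sigma(X_m)=4m$.

A fiber of $X_1\to B$ is a ramified double cover of $C$. Its fundamental group
therefore surjects onto $\pi_1(C)$, and hence onto $\Z/m$. So the fibers of
$X_m\to B$ are connected, of genus $6m+1$. If $m$ is even, then $\cE_m$ has no cone
points. It is then a curve of Euler characteristic $-m$, and $X_m\to\cE_m$ is a
smooth fibration of fiber genus 13. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{A lower bound for surfaces with two smooth fibrations}

We will show that a counterexample to Theorem~\ref{thm:bound} would be a cover of
a product of two genus 2 curves, with a branch curve of the kind excluded by the
following proposition. The notation of Section~\ref{sec:construction} is no
longer in force.

\begin{prop}\label{prop:odd}
Let $B_1$ and $B_2$ be curves of genus 2. Let $D\subset B_1\times B_2$ be a smooth,
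possibly disconnected curve whose projections $p_i\colon D\to B_i$ are both
unramified of degree 4. Then the class of $D$ in $H^2(B_1\times B_2;\Z)$ is not
divisible by 2.
\end{prop}

We use three standard facts (see \cite{BL,CG}). The Jacobian of a connected curve
is indecomposable as a principally polarized abelian variety. An automorphism of
a product of indecomposable principally polarized abelian varieties permutes the
factors. Finally, by Torelli's theorem, every isomorphism of polarized Jacobians
is induced up to sign by an isomorphism of curves.

\begin{proof}
We begin with an observation about holomorphic 1-forms $\omega_i$ on $B_i$.
\begin{itemize}
\item[$(*)$] If $p_1^*\omega_1+p_2^*\omega_2$ vanishes on a union $D'$ of components
of $D$ having degree at least 3 over $B_1$, then $\omega_1=\omega_2=0$.
\end{itemize}
Indeed, let $x$ be a zero of $\omega_1$. The points of $D'$ over $x$ have distinct
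images in $B_2$, and these are zeros of $\omega_2$ because $p_2$ is unramified. A
non-zero form on $B_2$ has at most two zeros. So $\omega_2=0$, and then
$\omega_1=0$.

Let $J_i$ be the Jacobian of $B_i$, and let $J_D$ be the product of the Jacobians
of the $n$ components of $D$, so that $\dim J_D=4+n$. A dagger denotes the adjoint
with respect to the principal polarizations. Traces, determinants and eigenvalues
are taken on tangent spaces unless stated otherwise. Put
$\varphi=p_{2*}p_1^*\colon J_1\to J_2$. Its action on first homology is the
K\"unneth component of $[D]$ in $H^1\otimes H^1$.

Suppose that $[D]$ is divisible by 2. Then $\varphi=2\psi$ for a homomorphism
$\psi$. The K\"unneth decomposition gives
$D^2=2\cdot4\cdot4-2\tr(\varphi^\dagger\varphi)$, and adjunction gives $D^2=-8$. So
the self-adjoint endomorphism $S=\psi^\dagger\psi$ of $J_1$ has real eigenvalues
$s_1\leq s_2$ with $s_1+s_2=5$. The characteristic polynomial of $S$ on
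$H_1(J_1;\Z)$ is $(t^2-5t+s_1s_2)^2$, so $s_1s_2$ is an integer.

By $(*)$, the homomorphism $U=p_1^*+p_2^*\colon J_1\times J_2\to J_D$ has finite
kernel. We have
\[
U^\dagger U=2M,\qquad M=\begin{pmatrix}2&\psi^\dagger\\ \psi&2\end{pmatrix}.
\]
So $M$ is positive definite, which means that $s_2<4$. Hence $s_1s_2$ is 5 or 6.
If it were 6, then $S-2$ would be a self-adjoint idempotent of rank one, and it
would split $J_1$ as a principally polarized variety. Therefore $s_1s_2=5$ and
\[
\det M=(4-s_1)(4-s_2)=1 .
\]
Thus $M$ is an automorphism of $J_1\times J_2$, and we may define the endomorphism
\[
\tau=1-UM^{-1}U^\dagger
\]
of $J_D$. It satisfies $\tau^\dagger=\tau$ and $\tau^2=1$, so it preserves the
polarization. Its $(-1)$-eigenspace is the tangent space to the image of $U$,
which has dimension 4.

We next show that $\tau$ comes from the hyperelliptic involutions $\iota_i$ of
$B_i$. Let $D_k$ be a component of $D$. By the facts recalled above, $\tau$ is
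given on its Jacobian by $\pm\kappa^*$, where $\kappa\colon D_l\to D_k$ is an
isomorphism from a component $D_l$. A non-constant map to a curve of genus at
least 2 is determined by its action on holomorphic 1-forms. Since
$\tau p_i^*=-p_i^*$, the plus sign gives $p_i\kappa=\iota_ip_i$ for $i=1,2$, and the
minus sign gives $p_i\kappa=p_i$ for $i=1,2$.

Suppose the sign is minus. Since $D$ is embedded in $B_1\times B_2$, we get $l=k$
and $\kappa=\mathrm{id}$. So $\tau=-1$ on the Jacobian of $D_k$. This means that
every holomorphic 1-form on $D_k$, extended by zero to $D$, has the form
$p_1^*\omega_1+p_2^*\omega_2$. If $D_k=D$, this is impossible because $D$ has genus
5. Otherwise, the pairs $(\omega_1,\omega_2)$ that give zero on $D-D_k$ form a space
of dimension at most 2, since $\omega_1$ determines $\omega_2$. Then $D_k$ has genus
2, so $D-D_k$ has degree 3, and this contradicts $(*)$. Hence the sign is always
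plus: $\iota_1\times\iota_2$ preserves $D$ and induces $\tau$.

We now count the fixed points of $\iota_1\times\iota_2$ on $D$ in two ways. Suppose
that it preserves $n'$ of the $n$ components. Its trace on $H^1(D;\Z)$ is
$2(n-4)$, so by the Lefschetz formula it has
\[
2n'-2(n-4)=8-2(n-n')
\]
fixed points. This number is at most 8. It is also positive: if $n=4$, then the
components are graphs of isomorphisms, and all of them are preserved.

On the other hand, let $w$ be a Weierstrass point of $B_1$. The divisor
$D_w=p_{2*}p_1^*w$ is reduced and $\iota_2$-invariant. It therefore consists of a
set $\Sigma_w$ of 0, 2 or 4 Weierstrass points together with conjugate pairs, and
the number of fixed points is $\sum_w|\Sigma_w|$. The class $D_w-2K_{B_2}$ is the
point of $J_2[2]$ represented by the even set $\Sigma_w$. For any two Weierstrass
points $w$ and $w'$ of $B_1$, we have in $J_2$
\[
D_w-D_{w'}=\varphi(w-w')=\psi(2w-2w')=0 .
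\]
So $\Sigma_w$ and $\Sigma_{w'}$ are equal or complementary. One of the six sets is
non-empty, hence each has 2 or 4 elements. There are thus at least 12 fixed
points, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let the two fibrations have bases $B_i$ and fiber classes $F_i$, and put
$k_i=2g(B_i)-2\geq2$. The fibers are irreducible and the two fibrations have none
in common. So the product map $\rho\colon X\to B_1\times B_2$ is finite, of degree
$d=F_1\cdot F_2$. Let $R$ be its ramification divisor. On a fiber of either
fibration, $R$ cuts out the ramification divisor of the map to the other base. In
particular $R$ contains no fiber, and $r_i=R\cdot F_i$ is even. From the numerical
equivalence $K_X\equiv k_1F_1+k_2F_2+R$ we get
\[
e(X)=k_1(dk_2+r_1)=k_2(dk_1+r_2),\qquad
3\sigma(X)=K_X^2-2e(X)=2k_1r_1+R^2 .
\]
As $\sigma(X)\neq0$, we have $R\neq0$. Hence $d\geq2$ and $r_i\geq2$.

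Assume that $e(X)<24$. Then $k_1=k_2=2$, and $r_1=r_2$; call this number $r$. By
\eqref{eq:liu} we have $\sigma(X)=4$, and so
\[
e(X)=4d+2r\in\{16,20\},\qquad R^2=12-4r .
\]
The Hodge index theorem gives $R^2\leq2r^2/d$. If $r=2$, then $d\geq3$ and this
inequality fails. So $(d,r)$ is one of $(2,4)$, $(2,6)$, $(3,4)$.

For a reduced curve $\Gamma\subset X$ containing no fiber, the degree of the
discriminant of $\Gamma\to B_1$ is
\[
\Delta(\Gamma)=2p_a(\Gamma)-2-2\,\Gamma\cdot F_1=(2F_2+R+\Gamma)\cdot\Gamma .
\]
This number is even and non-negative, and it vanishes exactly when $\Gamma$ is an
unramified cover of $B_1$. Since $d\leq3$, we can write $R=R'+2R''$, where $R'$ and
$R''$ are reduced (possibly zero) and have no common component.

If $R''\neq0$, then $(d,r)=(3,4)$ and $\ell=R''\cdot F_2$ is 1 or 2. Expanding, with
$R'\cdot F_2=4-2\ell$ and $R^2=-4$, we find
\[
3\Delta(R')+8\Delta(R'')+10\,R'\cdot R''=24+4\ell+6R^2=4\ell .
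\]
The left side is a non-negative integer combination of 6, 16 and 10, so it cannot
equal 4 or 8. Hence $R$ is reduced.

Now $\Delta(R)=2r+2R^2=24-6r$, which forces $r=4$ and $\Delta(R)=0$. So $R$ is
unramified of degree 4 over $B_1$, and by symmetry also over $B_2$. A map of curves
of degree at most 3 has at most one ramification point in each fiber. Therefore
$\rho$ maps $R$ isomorphically onto a smooth curve $D\subset B_1\times B_2$. This
curve is the discriminant divisor of $\rho$, so
$\cO(D)\cong(\det\rho_*\cO_X)^{\otimes-2}$. This contradicts
Proposition~\ref{prop:odd}.
\end{proof}

\end{document}
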